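# Multiphoton excitation of a cascade atom by arbitrary in-loop light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squeezed light populates the top level of a cascade three-level atom linearly in the intensity. Thomsen and Wiseman found that the "squashed" light in one particular feedback loop, taken to be linear and instantaneous, gives only a quadratic dependence. We prove that the quadratic law holds for every measurement-based loop whose individual beams have bounded second-order coherence, whatever the detector, controller or delay. For linear loops we also obtain the leading coefficient, with an error bound uniform in the bandwidth. The classical law fails, however, for three or more photons. With bounded $k$th-order coherence, the smallest intensity exponent for $k$-photon excitation, over all loops and decay rates, is $k-(k-2)(1-1/k)^{k-1}$ (as an infimum), against $k$ for classical light. Finally we find the exact maximum of the top-level population at any given peak photon fluxes, and a loop that attains it.

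## I. Introduction

Light inside an electro-optical feedback loop can give a photocurrent quieter than shot noise. Such "squashed" light [1] narrows a fluorescence line of a two-level atom [2], as squeezed light does [3]. It is therefore natural to ask which other effects of squeezing can be obtained from a laser, a detector and a modulator.

The standard test is two-photon excitation. For classical light this is governed by fourth-order field correlations [4]. Squeezed light gives a population linear in the intensity [5], as has been observed [6]. Thomsen and Wiseman [7] designed a twin-beam squashing loop for this test. They found the classical quadratic law, and concluded that squashed light is classical in excitation, though not in de-excitation. Their calculation treats one linear homodyne loop, with perfect detection and equal decay rates, in the Markov limit.

Bounds valid for general feedback have since been derived by Kobayashi and Yamamoto [8] and improved by O'Connor, Ma and Genoni [9]. Applied to the top level of a three-level cascade, the general bound of Ref. [9] is $4n_2/(\gamma_2+4n_2)$. Here $n_2$ is the peak photon flux on the upper transition and $\gamma_2$ is its decay rate. This bound is linear at low intensity, so it cannot separate feedback from squeezing. It also becomes trivial for broadband light.

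Here we treat all measurement-based loops and cascades of any length. The two-photon result of Ref. [7] turns out to be universal. The wider conclusion that excitation is classical does not extend to general loops: it fails for three photons, and for two photons at finite intensity.

The paper is arranged as follows. Section II recalls the known results and defines the model. Section III derives the main result, Eqs. (3.13) and (3.14), which bound the populations for every loop. Section IV applies it to squashed light of any bandwidth and delay. Section V makes the comparison with squeezed and classical light, shows that the exponents cannot be improved, and solves the problem at finite intensity. Section VI concludes.

## II. Cascade atom in a feedback loop

### A. Squeezed and squashed light

Consider a three-level cascade with equal decay rates in a broadband twin-beam of intensity $\mathcal N$. The steady-state populations of the top level are [5,7]

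$$
\text{squeezed:}\quad P_3=\frac{\mathcal N}{1+2\mathcal N},\tag{2.1}
$$

$$
\text{classical:}\quad P_3=2\mathcal N^2+O(\mathcal N^3),\tag{2.2}
$$

$$
\text{squashed:}\quad P_3=2\mathcal N^2+12\mathcal N^{5/2}+O(\mathcal N^3).\tag{2.3}
$$

The classical noise in Eq. (2.2) can be generated by running the same loop with no atom in it. We use these formulas only for comparison.

### B. General feedback loop

Let the atom have levels $|1\rangle,\dots,|L\rangle$, with $L\ge3$. Transition $j$ has lowering operator $s_j=|j\rangle\langle j+1|$ and decay rate $\gamma_j>0$, and couples to its own beam. We choose units with $\gamma_1=1$.

As in Ref. [7], each input is a vacuum field to which a modulator adds a coherent amplitude $\beta_j(t)$. Thus $|\beta_j|^2$ is the mode-matched photon flux. We take $\beta_j$ to be locally integrable, and zero for $t<0$. Define

$$
V=\sum_j(\Omega_js_j^\dagger-\Omega_j^*s_j),\qquad \Omega_j=-\sqrt{\gamma_j}\,\beta_j,\qquad K=V-\tfrac12\Gamma,
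$$

where $\Gamma$ is diagonal, with entries $\Gamma_1=0$ and $\Gamma_{j+1}=\gamma_j$.

The outputs are measured, and $\beta_j(t)$ may depend in any way on the earlier results and on the controller's own random numbers. Let $\rho(t)$ be the atomic state conditioned on this information, and let $p_j=\rho_{jj}$. Quantum trajectory theory [10] gives

$$
d\rho=\Big[K\rho+\rho K^\dagger+\sum_j\gamma_jp_{j+1}|j\rangle\langle j|\Big]dt+dM,\tag{2.4}
$$

where the measurement term $M$ is a local martingale.

Equation (2.4) is our only assumption about the loop. It covers photon counting, homodyne and heterodyne detection, adaptive measurements, losses and electronic noise. The controller may be nonlinear and have any delay or memory. Injected non-classical light and all-optical feedback are not included.

For a nonnegative process $f$ we write

$$
\overline f=\limsup_{T\to\infty}\frac1T\int_0^T \mathrm E f(t)\,dt,\qquad \|X\|_p=\Big(\overline{|X|^p}\Big)^{1/p},
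$$

where $|X|$ is the modulus, Euclidean norm or operator norm. The populations are $P_j=\overline{p_j}$. These are the usual steady-state values whenever a steady state exists.

To each loop we associate a classical experiment, its *replay*. The waveform $\beta(t)$ is recorded and then applied to a second atom, with no feedback. Given the waveform, that atom obeys Eq. (2.4) with $M=0$. We call its populations $P_j^{\rm cl}$.

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend only on $L$, the decay rates and the exponents in use, and never on the loop. We write $f\asymp g$ for $cg\le f\le Cg$.

### C. Measures of intensity

The mean flux alone cannot impose a power law, since rare strong classical pulses excite every level in proportion to their repetition rate. We therefore use

$$
\mathcal I_m=\max_j\Big(\overline{|\beta_j|^{2m}}\Big)^{1/m}.\tag{2.5}
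$$

If each beam has bounded $m$th-order coherence $g^{(m)}(0)$, then $\mathcal I_m$ is of the order of the mean flux $\mathcal I_1$. No condition is placed on correlations between the beams.

Since the flux diverges in the broadband limit, we also need a measure that stays finite there. Let $U(t,t')$ be the unitary propagator of the drive alone, so that $\partial_tU=V(t)U$. With $U=U(t,t-u)$, set

$$
w(t,u)=\max\Big\{|U-1|,\ \max_{l<j}|U_{lj}|^{1/(j-l)}\Big\},
$$

$$
a(t)=\Big[\int_0^\infty e^{-u}w(t,u)^{2m}du\Big]^{1/2m},\qquad \epsilon_m=\|a\|_{2m}.\tag{2.6}
$$

Thus $\epsilon_m\le2$ is an effective pulse area per lifetime. Taking the $n$th root of an $n$th-order amplitude is an idea borrowed from rough path theory [11].

The matrix $V$ connects only neighbouring levels. Iterating $U=1+\int VU$ a total of $j-l$ times, and using unitarity in the remainder, gives $|U_{lj}|\le(\int|V|)^{j-l}$. Hence $w\le\int_{t-u}^t|V|$, and

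$$
\epsilon_m^2\le C\,\mathcal I_m.\tag{2.7}
$$

## III. Excitation by arbitrary in-loop light

A general loop has no master equation for the atom alone. Instead we construct amplitudes $\alpha_j(t)$ from the waveform, and show that the conditioned state stays close to $\sum_j\alpha_j|j\rangle$. This resembles the weak-field pure-state approximation [12], but here the error must be controlled under arbitrary measurement and feedback. Throughout this section $m\ge L-1$.

### A. Basic inequality

For a row vector $\chi$, define $|\chi|_\rho=(\chi\rho\chi^\dagger)^{1/2}$. This obeys the triangle inequality, and $|\chi|_\rho\le|\chi|$.

Suppose that $\chi(t)$ is bounded, absolutely continuous and determined by the past, and that

$$
\dot\chi+\chi K=-\tfrac12\gamma\chi+f,
$$

with $\gamma>0$ and $f$ bounded. Since $\chi$ is continuous and of finite variation, the product rule has no Itô correction:

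$$
d|\chi|_\rho^2=\Big[-\gamma|\chi|_\rho^2+2\,{\rm Re}(f\rho\chi^\dagger)+\sum_l\gamma_lp_{l+1}\big|\chi|l\rangle\big|^2\Big]dt+\chi\,dM\chi^\dagger .
$$

The last term integrates to a local martingale that is bounded on finite intervals, so its mean is zero. We average over $[0,T]$, apply the Cauchy–Schwarz inequality, and solve the resulting quadratic inequality. Letting $T\to\infty$ gives

$$
\big\||\chi|_\rho\big\|_2\le\frac2\gamma\big\||f|_\rho\big\|_2+\sum_{l<L}\sqrt{\frac{\gamma_l}{\gamma}}\,\big\|\sqrt{p_{l+1}}\;\chi|l\rangle\big\|_2 .\tag{3.1}
$$

The details of the measurement have dropped out.

### B. Amplitudes determined by the waveform

The drive may be large and rapidly varying, so we first smooth it. Let

$$
S(t)=\int_0^\infty e^{-u}U(t,t-u)^\dagger du=1+\Delta(t).
$$

Jensen's inequality gives

$$
|\Delta|\le a,\qquad |\Delta_{jl}|\le a^{j-l}\quad(l<j).\tag{3.2}
$$

Differentiation gives $\dot S=1-S-SV$. The rows $S_j=\langle j|S$ therefore satisfy

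$$
\dot S_j+S_jK=-\tfrac12\Gamma_jS_j+\langle j|G,\qquad G_{jl}=-\big[1+\tfrac12(\Gamma_l-\Gamma_j)\big]\Delta_{jl}.\tag{3.3}
$$

The drive $V$ has been replaced by the bounded matrix $G$.

Set $\alpha_1=1$. For $j=2,\dots,L$ in turn, define

$$
y_j=\sum_{l<j}G_{jl}\alpha_l,\qquad \dot A_j=-\tfrac12\Gamma_jA_j+y_j,\qquad \alpha_j=A_j-\sum_{l<j}\Delta_{jl}\alpha_l,\tag{3.4}
$$

with $A_j(0)=0$. These quantities are bounded and depend only on the past waveform.

Convolution with a decaying exponential is bounded in every $\|\cdot\|_p$ with $p\ge1$. Induction with Hölder's inequality therefore gives

$$
\|A_j\|_{2m/(j-1)}+\|\alpha_j\|_{2m/(j-1)}\le C\epsilon_m^{j-1}.\tag{3.5}
$$

Now introduce the envelope $b=a+\sum_{j\ge2}|A_j|^{1/(j-1)}$. From Eqs. (3.2), (3.4) and (3.5),

$$
b\le C,\qquad \|b\|_{2m}\le C\epsilon_m,\qquad |\alpha_j|+|A_j|+|y_j|\le Cb^{j-1}.\tag{3.6}
$$

The row vectors $\phi_j=\langle j|-\alpha_j\langle1|$ annihilate $\sum_l\alpha_l|l\rangle$. The errors to be controlled are thus $e_j=|\phi_j|_\rho$, with $e_1=0$. We collect them in the bounded quantities

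$$
h_j=b^j+\sum_{l<j}b^{j-l}e_l+\sum_{l\ge j}e_l,\qquad j=1,\dots,L.
$$

Since $b$ is bounded and $\sqrt{p_{l+1}}\le e_{l+1}+|\alpha_{l+1}|$, we have

$$
h_{j+1}\le Ch_j,\qquad bh_j\le Ch_{j+1},\qquad \sqrt{p_{l+1}}\le e_{l+1}+Cb^l\le Ch_l.\tag{3.7}
$$

### C. Excited populations

For $j\ge2$ we apply Eq. (3.1) to $\chi_j=S_j-A_jS_1$, with $\gamma=\Gamma_j$. Equations (3.3) and (3.4) give the exact identities

$$
f_j=\sum_{l<j}G_{jl}\phi_l+\sum_{l\ge j}G_{jl}\langle l|-y_j\langle1|\Delta-A_j\langle1|G,
$$

$$
\chi_j-\phi_j=\sum_{l<j}\Delta_{jl}\phi_l+\sum_{l\ge j}\Delta_{jl}\langle l|-A_j\langle1|\Delta .
$$

It follows that

$$
|f_j|_\rho+|\chi_j-\phi_j|_\rho\le C\Big[\sum_{l<j}b^{j-l}e_l+b\sum_{l\ge j}\sqrt{p_l}+b^j\Big]\le Cbh_{j-1}.\tag{3.8}
$$

It remains to bound the sum in Eq. (3.1). For $l<j$, the component $\chi_j|l\rangle=\Delta_{jl}-A_jS_{1l}$ has modulus at most $Cb^{j-l}$. Its product with $\sqrt{p_{l+1}}$ is then at most $Cb^{j-l}h_l\le Cbh_{j-1}$. For $l\ge j$ the component is bounded, and $\sqrt{p_{l+1}}\le e_{l+1}+Cbh_{j-1}$. Therefore

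$$
\|e_j\|_2\le C\|bh_{j-1}\|_2+C\sum_{l>j}\|e_l\|_2 .
$$

Working downward from $j=L$, and using $h_{l+1}\le Ch_l$, we absorb the last sum into the first term. Since $h_j\le bh_{j-1}+\sum_{l\ge j}e_l$, we obtain the recursion

$$
\|h_j\|_2\le C\|bh_{j-1}\|_2,\qquad j=2,\dots,L.\tag{3.9}
$$

For $j=2$ this closes on itself. We have $h_1\le b+h_2$, and boundedness gives $\|h_2\|_4\le C\|h_2\|_2^{1/2}$. Hence

$$
\|h_2\|_2\le C\epsilon_m^2+C\epsilon_m\|h_2\|_2^{1/2},
$$

which implies $\|h_2\|_2\le C\epsilon_m^2$. For $j\ge3$, Hölder's inequality and boundedness give

$$
\|h_j\|_2\le C\|b\|_{2m}\|h_{j-1}\|_{2m/(m-1)}\le C\epsilon_m\|h_{j-1}\|_2^{1-1/m}.\tag{3.10}
$$

Thus $\|h_j\|_2\le C\epsilon_m^{\theta_j}$, where $\theta_2=2$ and $\theta_j=1+(1-1/m)\theta_{j-1}$. That is,

$$
\theta_j=m-(m-2)\Big(1-\frac1m\Big)^{j-2}.\tag{3.11}
$$

Finally,

$$
\big|\sqrt{p_j}-|\alpha_j|\big|\le e_j+|\alpha_j|(1-\sqrt{p_1})\le e_j+Cb^{j-1}h_1\le Ch_j,
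$$

so that

$$
\Big|\sqrt{P_j}-\|\alpha_j\|_2\Big|\le C\epsilon_m^{\theta_j}.\tag{3.12}
$$

The replay has the same $\alpha_j$ and $\epsilon_m$, and it also obeys Eq. (3.12). Together with Eqs. (3.5) and (2.7), this proves the main result. **For every loop of the form (2.4), every $m\ge L-1$ and every level $j\ge2$,**

$$
P_j\le C\epsilon_m^{2\min(j-1,\theta_j)}\le C\,\mathcal I_m^{\min(j-1,\theta_j)},\tag{3.13}
$$

$$
\Big|\sqrt{P_j}-\sqrt{P_j^{\rm cl}}\Big|\le C\epsilon_m^{\theta_j}.\tag{3.14}
$$

For the three-level atom, $\theta_3=3-2/m$, and these give

$$
P_3\le C\,\mathcal I_2^2,\qquad |P_3-P_3^{\rm cl}|\le C\,\mathcal I_m^{5/2-1/m}\quad(m\ge2).\tag{3.15}
$$

So the population is at most quadratic whenever each beam has bounded $g^{(2)}(0)$. If any higher normalized moment is bounded, the coefficient is classical as well.

Each beam of a squeezed twin-beam is thermal, with $g^{(2)}(0)=2$, yet the population is linear in the intensity. No measurement-based loop can reproduce this combination.

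## IV. Squashed light of any bandwidth

We now specialize to linear loops, which include that of Ref. [7]. We show that the bounds do not deteriorate as the bandwidth grows, and that the leading coefficient can be computed with the atom removed from the loop.

### A. Strength of the drive

Subtract the known contribution of the drive from the homodyne currents. What remains is [10]

$$
d\mathbf Y=\mathbf v\,dt+d\mathbf W,\qquad |\mathbf v|\le2\sqrt{{\rm Tr}[\Gamma\rho]},
$$

where $\mathbf W$ is a vector Wiener process and $\mathbf v$ is the conditioned atomic signal. Solving the equations of a stable linear loop gives

$$
\beta_j(t)=\int_0^t\mathbf Q_j(t-t')\cdot d\mathbf Y(t'),\qquad \nu=\sum_j\int_0^\infty|\mathbf Q_j(t)|\,dt.\tag{4.1}
$$

We assume that the closed-loop responses $\mathbf Q_j$ are square integrable and that $\nu\le1$.

For the loop of Ref. [7], with round-loop gain $g$ and any nonnegative normalized filter, summing over round trips gives $\nu\le|g|/(1-|g|)$. At small gain this is $2\sqrt{\mathcal N}$ to leading order, for every bandwidth and delay.

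Split $V=V^0+V^1$, where $V^0$ comes from $d\mathbf W$ and $V^1$ from $\mathbf v$. Then $V^0$ is Gaussian, with exactly the statistics of the empty loop, while $|V^1|\le C\nu$. A superscript $0$ will denote quantities for the classical drive $V^0$.

The covariances of $V^0$ are bounded in modulus by an even function $\Lambda(t-t')$ with $\int\Lambda\le C\nu^2$. One can take a multiple of the autocorrelation of $\sum_j|\mathbf Q_j|$.

Consider an interval of length $u$, and let $D_{lj}=\max(1,|j-l|)$. For even $p$, expand $|U^0_{lj}-\delta_{lj}|^p$ as a product of $p$ Dyson series. The expansion converges absolutely in the mean, because $V^0$ is Gaussian with bounded variance.

The term of orders $N_1,\dots,N_p$, with total $N$, vanishes unless every $N_i\ge D_{lj}$. Its integrand contains at most $C^N$ products of $N$ Gaussian amplitudes. By Wick's theorem its mean is zero for odd $N$. For even $N$ the mean is bounded by a symmetric function of the $N$ times, whose integral over the cube is at most $(N-1)!!\,(C\nu^2u)^{N/2}$. Time ordering divides this by $N_1!\cdots N_p!$.

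The terms with $N=2n$ thus sum to at most $(C\nu^2u)^n/n!$. Summing over $2n\ge pD_{lj}$ gives

$$
\big(\mathrm E|U^0_{lj}-\delta_{lj}|^p\big)^{1/p}\le C\kappa^{D_{lj}},\qquad \kappa=\nu(1+u),\tag{4.2}
$$

for $\kappa\le1$. For $\kappa>1$ the same bound follows from unitarity.

Next expand $U$ about $U^0$ in powers of $V^1$. The term of order $n$ is the time-ordered integral of

$$
U^0(t,t_n)V^1(t_n)U^0(t_n,t_{n-1})\cdots V^1(t_1)U^0(t_1,t-u).\tag{4.3}
$$

After the terms $n<L$, the remainder has norm at most $(\int|V^1|)^L/L!$.

Each integrated factor $V^1$ changes the level by one and contributes at most $C\kappa$. By Eq. (4.2) and Hölder's inequality, each factor $U^0$ contributes one power of $\kappa$ per level crossed. Hence Eq. (4.2) also holds for $U$, and Eq. (2.6) gives

$$
\epsilon_m\le C\nu\quad\text{for every fixed }m.\tag{4.4}
$$

Since $\theta_j\to j$ as $m\to\infty$, Eq. (3.13) now gives $P_j\le C\nu^{2j-2}$. The same holds for $P_j^0$.

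### B. Removal of the atom from the loop

These bounds imply $\|\mathbf v\|_2\le C\nu$, and so $\|V^1\|_2\le C\nu^2$. Combining this with $|V^1|\le C\nu$ gives $\|V^1\|_p\le C\nu^{1+2/p}$ for $p\ge2$.

Every term in the expansion of $U-U^0$ contains a factor $V^1$. We use the improved bound on one such factor, and Eq. (4.2) in sufficiently high norms on the factors $U^0$. For $2<p'<p$ and $l<j$, this gives

$$
\|U_{lj}-U_{lj}^0\|_{p'}\le C\nu^{2/p}\kappa^{j-l}.
$$

For $\kappa>1$ the same estimate follows directly from $|U-U^0|\le\int|V^1|$. Integrating over $u$, we find $\|\Delta_{jl}-\Delta_{jl}^0\|_{p'}\le C\nu^{j-l+2/p}$.

Now subtract the recursions (3.4) for the two drives. Each product contains one difference, and the other factor is controlled in every finite norm by Eqs. (3.2), (3.5) and (4.4). Hölder's inequality can therefore be applied at each of the finitely many steps with an exponent above 2. This gives

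$$
\|\alpha_j-\alpha_j^0\|_2\le C\nu^{j-1+2/p}.
$$

We take $p$ close to 2 and $m$ large, and apply Eq. (3.12) to both drives. The result is that **for every linear loop (4.1) and every $\eta>0$,**

$$
P_j\le C\nu^{2j-2},\qquad |P_j-P_j^0|\le C\nu^{2j-1-\eta}.\tag{4.5}
$$

The constants do not depend on the filters, delays, bandwidths or detector efficiencies.

The agreement between the leading terms of Eqs. (2.2) and (2.3) is thus a property of all linear loops and all cascades. The $\mathcal N^{5/2}$ term in Eq. (2.3) shows that, for $j=3$, the error exponent is optimal apart from $\eta$.

## V. Comparison of in-loop light with squeezed and classical light

This section first derives two limits obeyed by all classical light. It then gives loops that violate each of them. Both loops use ideal photon counting and instantaneous control.

### A. Classical light

Let $q_j=\sum_{l\ge j}p_l$. With $M=0$, Eq. (2.4) gives

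$$
\dot q_{j+1}=-\gamma_jp_{j+1}+2\,{\rm Re}(\Omega_j\rho_{j,j+1}).\tag{5.1}
$$

The sums $F_j=\sum_{l\ge j}q_l$ obey $q_j\le F_j\le Lq_j$. Using $|\rho_{l,l+1}|^2\le p_lp_{l+1}$, we find

$$
\dot F_j\le-cF_j+C|V|\sqrt{F_{j-1}F_j}\qquad(j\ge2).
$$

Apart from a transient, $\sqrt{F_j}$ is therefore bounded by the convolution of $|V|\sqrt{F_{j-1}}$ with a decaying exponential. Put $k=L-1$. Induction with Hölder's inequality gives $\|\sqrt{F_j}\|_{2k/(j-1)}\le C\mathcal I_k^{(j-1)/2}$. We recover the familiar $k$-photon law

$$
P_{k+1}^{\rm cl}\le C\,\mathcal I_k^{\,k}.\tag{5.2}
$$

There is also a limit at high intensity. For $L=3$ and $\gamma_1=\gamma_2=1$, the inequality $(\rho^2)_{jj}\ge p_j^2$ gives

$$
\tfrac12\tfrac{d}{dt}{\rm Tr}\rho^2\le p_2(1-2p_2)-p_3^2\le\tfrac18-p_3^2 .
$$

The left side averages to zero. For every classical waveform, therefore,

$$
P_3^{\rm cl}\le1/\sqrt8.\tag{5.3}
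$$

### B. Non-classical intensity dependence

For $m=k\ge3$, the exponent in Eq. (3.13) is smaller than that in Eq. (5.2). We now show that this difference can be realized. We use adaptive interferometric counting, as introduced for resonance fluorescence by Wiseman and Toombes [13]. That interferometric detection can raise an atom's conditioned excitation is also known [14].

Before counter $j$, add a local oscillator that cancels the drive and leaves an offset $\mu_j$. The jump operators and the no-click generator are then

$$
\sqrt{\gamma_j}s_j+\mu_j,\qquad K-\sum_j\Big(\sqrt{\gamma_j}\mu_j^*s_j+\tfrac12|\mu_j|^2\Big).\tag{5.4}
$$

*One stage.* Stage $j$ starts in $|j\rangle$ and uses only beam $j$, with $\Omega_j$ real. Until a click occurs, the state is proportional to $|j\rangle+z|j+1\rangle$. Choose $\mu_j=-\sqrt{\gamma_j}z$, with all other offsets zero. Then

$$
\dot z=\Omega_j(1+z^2)+\lambda_jz-\gamma_jz^3,\qquad \lambda_j=\tfrac12(\Gamma_j-\gamma_j).\tag{5.5}
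$$

Counter $j$ clicks at rate $\gamma_jz^4/(1+z^2)$, and such a click leaves the atom exactly in $|j+1\rangle$. We call this a success. For $j\ge2$, counter $j-1$ clicks at rate $\gamma_{j-1}/(1+z^2)$, which is a failure.

A cycle runs the stages $1,2,\dots,L-1$ in order. After a failure, or on reaching $|L\rangle$, the drives and offsets are turned off. The next cycle begins when the counts show that the atom is back in $|1\rangle$. We take $m>2$ and $\gamma_j=r^{j-1}$, with $0<r<1/2$ fixed.

*First stage.* Hold $\Omega_1=\xi\ll1$ until the click. By Eq. (5.5), $z$ approaches $2\xi+O(\xi^3)$ in a time of order one. The stage always succeeds, and its mean duration is $\asymp\xi^{-4}$.

*Later stages.* Apply $\Omega_j=\xi_j\ll1$ for unit time, and then set $\Omega_j=0$. At the end of the pulse $z\asymp\xi_j$. Afterwards $z^{-2}$ obeys a linear equation, whose solution gives

$$
z(t)\asymp\min(1,\xi_je^{\lambda_jt}),\qquad t\ge1 .
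$$

Let $t_*=\lambda_j^{-1}\ln(1/\xi_j)$. Since $\int_0^{t_*}z^4dt\le C$, the probability of no click before $t_*$ is at least

$$
ce^{-\gamma_{j-1}t_*}=c\,\xi_j^{2/(1-r)}.\tag{5.6}
$$

A success then follows within unit time with probability at least $c$. The failure rate is bounded below, so these stages have bounded mean duration. The whole cycle therefore has mean duration $\asymp\xi^{-4}$.

*Choice of amplitudes.* Let $\pi_j$ be $\xi^4$ times the probability that stages $1,\dots,j-1$ all succeed, so that $\pi_2=\xi^4$. Choose, in turn,

$$
\xi_j=\xi\,\pi_j^{-1/2m}.
$$

Equation (5.6) gives

$$
\pi_{j+1}\ge c\,\xi^{2/(1-r)}\pi_j^{\,1-1/[m(1-r)]}.
$$

By induction $\pi_j\ge c\,\xi^{2\vartheta_j}$, where

$$
\vartheta_j=m-(m-2)\Big[1-\frac1{m(1-r)}\Big]^{j-2}.
$$

Since $\vartheta_j<m$, each $\xi_j$ tends to zero with $\xi$, as was assumed.

The cycles are independent and identically distributed, so time averages are ratios of cycle averages. Beam 1 is on almost all the time. Beam $j\ge2$ is on for a fraction $\asymp\pi_j$ of the time, so $\overline{|\beta_j|^{2m}}\asymp\pi_j\xi_j^{2m}=\xi^{2m}$. Each completed cycle leaves the atom in $|L\rangle$ for a mean time $1/\gamma_{L-1}$. Hence

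$$
\mathcal I_m\asymp\mathcal I_1\asymp\xi^2,\qquad P_L\ge c\,\mathcal I_m^{\vartheta_L}.\tag{5.7}
$$

Thus the total flux has bounded $m$th-order coherence.

As $r\to0$, $\vartheta_L\to\theta_L$. The other exponent in Eq. (3.13), $L-1$, is attained by the constant-flux loop of Sec. V C. **Therefore $\min(L-1,\theta_L)$ is the largest exponent for which Eq. (3.13) holds at $j=L$ for all decay rates.**

For $k$-photon excitation with $m=k$, this exponent is

$$
k-(k-2)\Big(1-\frac1k\Big)^{k-1}.\tag{5.8}
$$

| Number of photons $k$ | 2 | 3 | 4 | large |
|---|---|---|---|---|
| Classical light | 2 | 3 | 4 | $k$ |
| In-loop light | 2 | 23/9 | 101/32 | $\sim(1-1/e)k$ |

Unequal decay rates are not needed to violate the classical law. Take $L=4$ with any rates. After the first stage, remove the offset, apply $\Omega_2=\Omega_3=\xi^{1/3}$ for unit time, and wait for the return to $|1\rangle$. The pulse produces a top-level population $\asymp\xi^{4/3}$, and occurs at a rate $\asymp\xi^4$. Then $\mathcal I_3\asymp\mathcal I_1\asymp\xi^2$, and

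$$
P_4\asymp\mathcal I_3^{8/3}.\tag{5.9}
$$

By Eq. (5.2), replaying the same waveform gives at most $C\mathcal I_3^3$.

### C. Largest population at finite intensity

Suppose finally that the peak fluxes are limited, $|\beta_j(t)|^2\le n_j$, with $n_j>0$. Define

$$
x_j=4n_j/\gamma_j,\qquad \Pi_1=1,\qquad \Pi_{j+1}=x_1\cdots x_j.
$$

The upper bound follows from a balance argument of the kind used in Ref. [9], which also gives refined bounds for Dicke ladders. With feedback, Eq. (5.1) acquires only a martingale term. Averaging it, we find that any limit point of the time-averaged populations satisfies

$$
\gamma_jP_{j+1}\le2\sqrt{\gamma_jn_jP_jP_{j+1}},
$$

that is, $P_{j+1}\le x_jP_j$. The populations sum to one, so $P_L\le\Pi_L/\sum_j\Pi_j$.

One loop saturates all these inequalities at once. Start with $\beta_j=\sqrt{n_j}$, and count the photons in each output beam directly, so that $\mu_j=\beta_j$ in Eq. (5.4). *After a click in beam $j$, reverse the sign of $\beta_j$, and also that of $\beta_{j-1}$ if $j>1$.* The fluxes never change.

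Switching a drive after a count has been used to hold conditioned states in cavity QED [15]. Pure atomic states can also be stabilized by Markovian homodyne feedback [16], but that requires unbounded flux.

To analyse the loop, let $R_j=1-2|j\rangle\langle j|$, and let $R$ be the product of the $R_j$ over all past clicks. The state $R\rho R$ has the same populations as $\rho$. Its no-click generator and jump operators are constant:

$$
K_0=-\tfrac12\Gamma-\sum_j\big(\sqrt{\gamma_jn_j}\,s_j^\dagger+\tfrac12n_j\big),\qquad J_j=R_j\big(\sqrt{n_j}+\sqrt{\gamma_j}s_j\big).
$$

Consider $|\psi\rangle\propto\sum_j(-1)^{j-1}\sqrt{\Pi_j}\,|j\rangle$. Its components obey $\sqrt{\gamma_j}\psi_{j+1}=-2\sqrt{n_j}\psi_j$, from which

$$
K_0|\psi\rangle=-\tfrac12\sum_jn_j|\psi\rangle,\qquad J_j|\psi\rangle=\sqrt{n_j}\,|\psi\rangle .
$$

Thus $|\psi\rangle$ is stationary.

In finite dimension, a stationary pure state attracts every initial state if no nonzero subspace orthogonal to it is invariant under $K_0$ and all the $J_j$ [17]. Let $\mathcal S$ be an invariant subspace orthogonal to $|\psi\rangle$. The matrix $K_0$ is triangular, the eigenvalue belonging to $|\psi\rangle$ is simple, and the other generalized eigenvectors span $\{v:v_1=0\}$. Hence $v_1=0$ on $\mathcal S$. Moreover,

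$$
(J_jv)_j=-\sqrt{n_j}\,v_j-\sqrt{\gamma_j}\,v_{j+1}.
$$

So if $v_j$ vanishes on $\mathcal S$, then $v_{j+1}$ does too. It follows that $\mathcal S=\{0\}$.

**The maximum over all loops with the given peak fluxes is therefore exactly**

$$
P_L^{\max}=\frac{\Pi_L}{\sum_{j=1}^L\Pi_j},\qquad\text{in particular}\qquad P_3^{\max}=\frac{x_1x_2}{1+x_1+x_1x_2}.\tag{5.10}
$$

For example, take equal decay rates and half a photon per lifetime in each beam. Then $P_3^{\max}=4/7$. This exceeds the classical limit (5.3), and also the value $1/2$ that the broadband squeezed vacuum of Eq. (2.1) approaches at infinite intensity.

## VI. Conclusion

The failure of squashed light to reproduce the linear two-photon excitation of squeezed light [7] is not a feature of one loop or of the Markov limit. For every measurement-based loop, the population is bounded by a constant times the mean-square flux of the individual beams. For every linear loop, its leading term equals that produced by the classical noise of the empty loop.

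In-loop light can nevertheless excite an atom non-classically in the steady state. For three or more photons it can change the power law, down to the exponent (5.8). At finite intensity, photon counting with phase reversals attains the exact optimum (5.10), which can exceed anything possible with classical light.

Two questions remain open. We have not optimized the constants in Secs. III and IV. Also, the exponent (5.8) is optimal over all decay rates, and for a given atom the best exponent may be larger. For three photons and equal rates it lies between $23/9$ and $8/3$.
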